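\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\BigO}{\mathcal{O}}
\newcommand{\Cc}{C_c^{\infty}(\R)}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Elementary resolvent estimates for damped waves]{Elementary resolvent
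estimates for the one-dimensional wave equation with unbounded damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Arnal on the generator $G$ of the damped
wave equation on the real line: if the damping tends to infinity, then
$\|(G-\la)^{-1}\|$ stays between two positive constants at high frequencies in
every vertical strip. The argument combines one energy identity with the
explicit solution of two first-order differential equations. It gives an
explicit upper bound and needs only a $C^1$ damping and a locally bounded
potential, with no restriction on their growth. We also determine the limit of
the resolvent norm.
\end{abstract}

\maketitle

\section{Introduction}

The resolvent of a non-self-adjoint operator can be very large at points far
from the spectrum. For a generator of a contraction semigroup, general theory
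bounds the resolvent to the right of the imaginary axis. On the axis and to its
left, where such bounds decide the rate of decay of the semigroup, they have to
be extracted from the particular operator.

We consider this question for the generator $G$ of the damped wave equation
(DWE)
\begin{equation}\label{eq:dwe}
\partial_t^2u+2a(x)\partial_tu=\partial_x^2u-q(x)u,\qquad t>0,\quad x\in\R,
\end{equation}
where $a,q\ge0$ and $a(x)\to+\infty$ as $|x|\to+\infty$. The spectrum of $G$
for unbounded dampings was analysed in \cite{FST}, and a realisation of $G$ for
locally integrable coefficients was constructed in \cite{Gerhat}. The
pseudomodes of \cite{AS} show that, for instance for polynomial dampings,
$\|(G-\la)^{-1}\|$ diverges along rays in the open second and third quadrants.
By contrast, Arnal \cite[Thm.~3.5]{Arnal} proved that this norm is bounded above
and below at high frequencies in vertical strips, provided that $a$ and $q$ are
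smooth, obey symbol estimates of all orders and satisfy $q\ls a$ at infinity.
Bounds on the imaginary axis in any dimension were later found in
\cite[Prop.~4.1]{AGRS} for uniformly positive dampings. For one-dimensional
dampings that may vanish, that paper refers back to \cite{Arnal}, and we know of
no other proof of the estimate in strips.

The proof in \cite{Arnal} adapts the method of \cite{ArSi1} to the quadratic
operator
\[
T(\la)=-\partial_x^2+q+2\la a+\la^2 .
\]
It uses graph norm estimates, localisation in Fourier space, norm resolvent
convergence to the generalised Airy operator $A=-\partial_x+a$ and
pseudo-differential commutator expansions. A further operator-theoretic argument
transfers the resulting estimate for $T(\la)^{-1}$ to $G$.

Our purpose is to prove the theorem directly; we state it, under weaker
hypotheses, as Theorem~\ref{thm:main}. We keep from \cite{Arnal} the insight
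that $A$ governs the high frequencies, but we work in $x$-space with the equation
$(G-\la)U=F$, $U=(u,v)$, itself. With $\la=-c+ib$, $c$ bounded and $|b|$ large,
the steps are as follows.
\begin{enumerate}
\item In Proposition~\ref{prop:energy}, the energy identity shows that, if
$\|F\|\le\|U\|$, a fixed share of the norm of $U$ is carried by $v$ on a compact
set independent of $b$.
\item In Proposition~\ref{prop:local}, we observe that the functions
\[
z_\pm=v\pm u'+\la^{-1}av
\]
solve two first-order equations which are uncoupled up to terms of order
$|b|^{-1}$ on compact sets. Integrating them bounds $v$ on such sets.
\item In Proposition~\ref{prop:lower}, one explicit test function gives the
lower bound.
\item The first two steps combine to give the upper bound.
\end{enumerate}
After the first step, all error terms are estimated on a fixed compact set. This
is why no control of the growth of $a$, $a'$ or $q$ is needed.

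The ingredients are classical. The first step is the usual balance and
equipartition of energy. The functions $v\pm u'$ are the Riemann invariants of
\eqref{eq:dwe}, and on a bounded interval their coupling is known to be
negligible at high frequencies (see \cite{NRL}, and \cite{CZ} for the spectral
asymptotics of the damped string). Adding $\la^{-1}av$ is the first stage of the
standard decoupling procedure for first-order systems (cf.~\cite{Taylor}). Our
contribution is to show that these devices suffice for unbounded damping on the
whole line.

Section~\ref{sec:prelim} fixes notation and defines the operators.
Section~\ref{sec:main} states the theorem and Section~\ref{sec:proof} proves it.
Section~\ref{sec:sharp} is a supplement, not used in that proof. There we show
that $\|(G-\la)^{-1}\|\to\|(A-c)^{-1}\|$ and recover the asymptotic formula for
$\|T(\la)^{-1}\|$ in \cite[Thm.~4.3]{Arnal}, including its error term.

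\section{Notation and preliminaries}\label{sec:prelim}

The norm and inner product of $L^2=L^2(\R)$ are $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$; the former symbol also denotes operator norms. Inner
products are linear in the first argument, and integrals without limits are over
$\R$. Throughout, $a$ and $q$ satisfy Assumption~\ref{asm} below, $k>0$ is fixed
and
\begin{equation}\label{eq:la}
\la=-c+ib,\qquad c\in[-k,k],\quad b\in\R .
\end{equation}
Constants implicit in $\ls$ and $\BigO$ may depend on $a$, $q$, $k$ and on
anything shown in a subscript, but not on $b$ or $c$.

\subsection{Generalised Airy operators}

Since $a$ is continuous and tends to $+\infty$, the number
\begin{equation}\label{eq:M}
M:=\exp\Big(\int\max\{k+1-a(x),0\}\dd x\Big)\ge1
\end{equation}
is finite. The inequality $a-c\ge1-\max\{k+1-a,0\}$ gives
\begin{equation}\label{eq:kernel}
\big|e^{-\int_x^y(a+\la)}\big|\le Me^{-(y-x)},\qquad x\le y .
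\end{equation}
Let $P_\pm:=\mp\partial_x+a+\la$ and, for $h\in L^2$,
\[
E_+h(x):=\int_x^{\infty}e^{-\int_x^y(a+\la)}h(y)\dd y,\qquad
E_-h(x):=\int_{-\infty}^xe^{-\int_y^x(a+\la)}h(y)\dd y .
\]

\begin{lemma}\label{lem:E}
The operators $E_\pm$ are bounded on $L^2$, with a common norm $N(c)\le M$
independent of $b$. We have $P_\pm E_\pm h=h$ for $h\in L^2$, and
$E_\pm P_\pm z=z$ for all $z\in L^2\cap W^{1,2}_\loc(\R)$ with $P_\pm z\in L^2$.
\end{lemma}

\begin{proof}
The bound follows from \eqref{eq:kernel} and Young's convolution inequality. The
two kernels are transposes of each other, and $b$ is removed from them by
conjugation with $e^{\pm ibx}$. Differentiation gives $P_\pm E_\pm h=h$. Hence
$z-E_\pm P_\pm z\in L^2$ is a multiple of $\exp(\pm\int_0^x(a+\la))\notin L^2$,
so it vanishes.
\end{proof}

In other words, if $A:=-\partial_x+a$ is given its maximal domain in $L^2$, then
$E_+=(A+\la)^{-1}$ and $N(c)=\|(A-c)^{-1}\|$. These operators are studied in
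depth in \cite[App.~A]{ArSi1} and \cite{ArSi2}.

\subsection{The damped wave equation}

We use the same realisation of $G$ as \cite{Arnal}, which is due to
\cite[Sec.~4]{Gerhat}. Let $\cW$ be the completion of $\Cc$ in the norm
$\|u\|_\cW^2=\|u'\|^2+\|q^{1/2}u\|^2$ and let $\cH:=\cW\oplus L^2$. An element
$u\in\cW$ enters our formulas only through the $L^2$ functions $u'$ and
$q^{1/2}u$; in particular, $qu$ means $q^{1/2}(q^{1/2}u)$. The Hilbert space
\[
\cD_S:=\{v\in W^{1,2}(\R):\ q^{1/2}v,\ a^{1/2}v\in L^2\},\qquad
\|v\|_S^2:=\|v\|_\cW^2+\|a^{1/2}v\|^2+\|v\|^2,
\]
contains $\Cc$ densely (cut off and mollify), so it embeds in $\cW$. With
derivatives taken in the sense of distributions, set
\begin{equation}\label{eq:G}
\begin{aligned}
G(u,v)&:=(v,\,u''-qu-2av),\\
\Dom(G)&:=\{(u,v)\in\cW\times\cD_S:\ u''-qu-2av\in L^2\}.
\end{aligned}
\end{equation}
We always write $U=(u,v)\in\Dom(G)$ and $F=(f,g):=(G-\la)U$, so that
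\begin{equation}\label{eq:system}
v=\la u+f,\qquad u''=qu+(2a+\la)v+g .
\end{equation}
The second equation implies $u'\in W^{1,2}_\loc(\R)$. By the density of $\Cc$,
it is equivalent to
\begin{equation}\label{eq:weak}
\langle u,\phi\rangle_\cW+\int(2a+\la)v\overline\phi=-\langle g,\phi\rangle,
\qquad\phi\in\cD_S .
\end{equation}
The following fact is contained in \cite[Thm.~4.2]{Gerhat}; we include its proof
for completeness.

\begin{lemma}\label{lem:right}
If $\Re\la>0$, then $\la$ belongs to the resolvent set $\rho(G)$.
\end{lemma}

\begin{proof}
Given $(f,g)\in\cH$, substituting $u=\la^{-1}(v-f)$ in \eqref{eq:weak} gives
\[
\la^{-1}\langle v,\phi\rangle_\cW+\int(2a+\la)v\overline\phi
=\la^{-1}\langle f,\phi\rangle_\cW-\langle g,\phi\rangle,\qquad\phi\in\cD_S .
\]
The form on the left is bounded on $\cD_S$, and it is coercive because $\Re\la$
and $\Re\la^{-1}$ are positive. By the Lax--Milgram theorem, there is a unique
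solution $v\in\cD_S$, and it depends boundedly on $(f,g)$.
\end{proof}

\section{Assumptions and statement of the main result}\label{sec:main}

\begin{assumption}\label{asm}
The functions $a\in C^1(\R)$ and $q\in L^\infty_\loc(\R)$ are non-negative, and
$a(x)\to+\infty$ as $|x|\to+\infty$.
\end{assumption}

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{asm} holds and let $G$ be the operator \eqref{eq:G}
in $\cH$. For every $k>0$ there exist $b_0,\gamma>0$ such that every $\la=-c+ib$
with $|c|\le k$ and $|b|\ge b_0$ lies in $\rho(G)$ and satisfies
\[
\gamma\le\|(G-\la)^{-1}\|\le8M,
\]
with $M$ as in \eqref{eq:M}.
\end{theorem}

\begin{remark}\label{rmk:compare}
The hypotheses of \cite[Thm.~3.5]{Arnal} consist of Assumption~\ref{asm} together
with the requirements that $a,q\in C^\infty(\R)$, that $q\ls a$ outside a compact
set, and that
\[
|a^{(n)}(x)|\ls_n(1+a(x))(1+|x|)^{-n},\qquad
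|q^{(n)}(x)|\ls_n(1+q(x))(1+|x|)^{-n}
\]
for all $n\ge1$. Its conclusion is a two-sided bound as above, uniform for $c$ in
a bounded set $K\subset[0,+\infty)$ and $|b|\ge b_0(K)$. It follows from
Theorem~\ref{thm:main} on choosing $k$ with $K\subset[0,k]$.
\end{remark}

\begin{example}
For $a(x)=x^2$ and any locally bounded $q\ge0$, the upper bound is
$8\exp(\frac43(k+1)^{3/2})$. The theorem also applies to dampings excluded in
\cite{Arnal}, such as $a(x)=e^{x^2}$ and $a(x)=x^2(2+\sin e^x)$.
\end{example}

\section{The operator $G$}\label{sec:proof}

In this section we prove Theorem~\ref{thm:main}.

\subsection{Step 1: concentration on a compact set}

\begin{proposition}\label{prop:energy}
Let $\Omega$ be the compact set $\{x\in\R:a(x)\le8(k+1)\}$. If $|b|\ge2$,
$\|U\|_\cH=1$ and $\|F\|_\cH\le1$, then $\|v\|_{L^2(\Omega)}\ge1/4$.
\end{proposition}

\begin{proof}
Take $\phi=v$ in \eqref{eq:weak} and use $v=\la u+f$ in the first term:
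\[
\overline\la\,\|u\|_\cW^2+\la\|v\|^2+2\int a|v|^2
=-\langle u,f\rangle_\cW-\langle g,v\rangle .
\]
The right-hand side has modulus at most $1$, and $\|u\|_\cW^2=1-\|v\|^2$. The
imaginary and real parts therefore give
\[
|b|\,\big|2\|v\|^2-1\big|\le1,\qquad 2\int a|v|^2\le k+1 .
\]
By the first inequality $\|v\|^2\ge1/4$, and by the second
$\int_{\R\setminus\Omega}|v|^2\le1/16$. The claim follows.
\end{proof}

\subsection{Step 2: estimate on compact sets}

\begin{proposition}\label{prop:local}
Let $\chi\in\Cc$, $0\le\chi\le1$. There exists $C_\chi>0$, independent of $\la$
and $U$, such that for $b\ne0$
\[
\big(\|\chi u'\|^2+\|\chi v\|^2\big)^{1/2}
\le N(c)\big(\|F\|_\cH+\|\chi'\|_\infty\|U\|_\cH\big)
+\frac{C_\chi}{|b|}\big(\|U\|_\cH+\|F\|_\cH\big).
\]
\end{proposition}

\begin{proof}
Let $w_\pm:=v\pm u'$. Substituting $v'=\la u'+f'$ and the formula for $u''$ from
\eqref{eq:system}, we find
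\begin{align*}
P_\pm w_\pm&=-aw_\mp-(g\pm f')-qu,\\
P_\pm(av)&=\la aw_\mp+(a^2\mp a')v\mp af' .
\end{align*}
The coupling term $aw_\mp$ thus cancels for
$z_\pm:=w_\pm+\la^{-1}av\in W^{1,2}_\loc(\R)$. Since $qu=\la^{-1}(qv-qf)$, we
obtain
\begin{equation}\label{eq:decoupled}
P_\pm z_\pm=-(g\pm f')+\la^{-1}r_\pm,\qquad
r_\pm:=(a^2\mp a'-q)v\mp af'+qf .
\end{equation}
Lemma~\ref{lem:E} applies to the compactly supported functions $\chi z_\pm$ and
yields
\begin{equation}\label{eq:cutoff}
\chi z_\pm=E_\pm\big(\chi P_\pm z_\pm\mp\chi'z_\pm\big).
\end{equation}
Collecting the terms with a factor $\la^{-1}$, we can write this as
\[
\chi w_\pm=-E_\pm\big(\chi(g\pm f')\pm\chi'w_\pm\big)
+\la^{-1}\big[E_\pm(\chi r_\pm\mp\chi'av)-\chi av\big].
\]
As $a$, $a'$ and $q$ are bounded on $\supp\chi$, the square bracket has norm
$\ls_\chi\|U\|_\cH+\|F\|_\cH$. Now regard the two signs as the components of a
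vector in $L^2\oplus L^2$. The claim follows from the triangle inequality in that
space and the parallelogram law
$\|h_1+h_2\|^2+\|h_1-h_2\|^2=2\|h_1\|^2+2\|h_2\|^2$.
\end{proof}

\subsection{Step 3: lower estimate}

\begin{proposition}\label{prop:lower}
For $|b|\ge1$ there exists $0\ne U\in\Dom(G)$ with $\|F\|_\cH\ls\|U\|_\cH$.
\end{proposition}

\begin{proof}
Fix $\phi\in C_c^\infty((0,1))$ with $\|\phi\|=1$, and let
$u:=\la^{-1}e^{\la x}\phi$ and $v:=\la u$. Then $f=0$ and $g$ equals
\begin{equation}\label{eq:test}
u''-qu-(2a+\la)\la u=e^{\la x}\big(2(\phi'-a\phi)+\la^{-1}(\phi''-q\phi)\big).
\end{equation}
Since $e^{-k}\le|e^{\la x}|\le e^k$ on $(0,1)$, we have $\|F\|_\cH\ls1$ and
$\|U\|_\cH\ge\|v\|\ge e^{-k}$.
\end{proof}

\subsection{Step 4: combining the estimates}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\chi\in\Cc$ with $0\le\chi\le1$, $\chi=1$ on $\Omega$ and
$\|\chi'\|_\infty\le1/(16M)$. Let $|b|\ge b_0:=\max\{2,32C_\chi\}$ and
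$\|U\|_\cH=1$. If $\|F\|_\cH\le1$, Propositions~\ref{prop:energy}
and~\ref{prop:local} give
\[
\frac14\le\|\chi v\|\le M\|F\|_\cH+\frac1{16}+\frac1{16},
\]
so $8M\|F\|_\cH\ge1$. This also holds if $\|F\|_\cH>1$, because $M\ge1$. Hence
\begin{equation}\label{eq:apriori}
\|U\|_\cH\le8M\|(G-\la)U\|_\cH,\qquad U\in\Dom(G),
\end{equation}
for every $\la$ on the segment $[-k,k]+ib$.

The endpoint $k+ib$ lies in $\rho(G)$ by Lemma~\ref{lem:right}. Whenever a point
of the segment lies in $\rho(G)$, so does the open disc of radius $1/(8M)$ around
it, by \eqref{eq:apriori} and the Neumann series. The whole segment is therefore
contained in $\rho(G)$. The upper bound is now \eqref{eq:apriori}, and the lower
bound is Proposition~\ref{prop:lower}.
\end{proof}

\section{Sharp asymptotics}\label{sec:sharp}

The same identities also determine the leading constants. Assume $|b|\ge b_0$ and
write $\cE:=|u'|^2+|q^{1/2}u|^2$. If $\eta\ge0$ is bounded and Lipschitz, then
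$\eta v\in\cD_S$, and \eqref{eq:weak} with $\phi=\eta v$ gives the weighted energy
identity
\begin{equation}\label{eq:weighted}
\overline\la\int\eta\cE+\int\eta(2a+\la)|v|^2
=-\int\eta\big(u'\overline{f'}+q^{1/2}u\,\overline{q^{1/2}f}+g\overline v\big)
-\int\eta'u'\overline v .
\end{equation}

\subsection{The limit of the resolvent norm}

\begin{proposition}\label{prop:limit}
Under Assumption~\ref{asm}, uniformly for $|c|\le k$,
\[
\|(G-\la)^{-1}\|\to\|(A-c)^{-1}\|,\qquad|b|\to+\infty .
\]
\end{proposition}

\begin{proof}
Let $\|F\|_\cH=1$ and $U=(G-\la)^{-1}F$, so that $\|U\|_\cH\le8M$. Given
$\eps\in(0,1)$, choose $\chi\in\Cc$ with $0\le\chi\le1$, $\chi=1$ on
$\{a\le1/\eps\}$ and $\|\chi'\|_\infty\le\eps$. For $\eta:=1-\chi^2$, the
right-hand side of \eqref{eq:weighted} is $\BigO(1)$. The real part gives
$\int\eta a|v|^2\ls1$, hence $\int\eta|v|^2\ls\eps$. The imaginary part then gives
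$\int\eta\cE\ls\eps+|b|^{-1}$. Moreover,
$\|\chi q^{1/2}u\|=|\la|^{-1}\|\chi q^{1/2}(v-f)\|\ls_\eps|b|^{-1}$. Together with
Proposition~\ref{prop:local}, these bounds yield
\[
\|U\|_\cH^2\le N(c)^2+\BigO(\eps)+\BigO_\eps(|b|^{-1}),
\]
and so $\limsup_{|b|\to+\infty}\|(G-\la)^{-1}\|\le N(c)$.

Conversely, let $0\ne\phi\in\Cc$ and $\psi:=\phi'-a\phi\in C_c^1(\R)$, and put
\[
u:=\la^{-1}e^{\la x}\phi,\qquad f:=\la^{-1}e^{\la x}\psi,\qquad v:=\la u+f .
\]
Then $g$ is \eqref{eq:test} minus $(2a+\la)f$. Up to errors
$\BigO_\phi(|b|^{-1})$ in $L^2$, both $u'$ and $v$ equal $e^{\la x}\phi$, both
$f'$ and $g$ equal $e^{\la x}\psi$, and $q^{1/2}u$ and $q^{1/2}f$ vanish. With
$w:=e^{-cx}\phi$ we have $(A-c)w=-e^{-cx}\psi$, and therefore
\[
\liminf_{|b|\to+\infty}\|(G-\la)^{-1}\|\ge\frac{\|w\|}{\|(A-c)w\|}.
\]
The supremum of the right-hand side over $0\ne w\in\Cc$ is $N(c)$, since $\Cc$ is
a core for $A$ (cut off and mollify).

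Finally, by the resolvent identity, the functions $c\mapsto\|(G-\la)^{-1}\|$ have
the common Lipschitz constant $(8M)^2$ on $[-k,k]$. Their pointwise convergence
is thus uniform.
\end{proof}

\subsection{The associated quadratic operator}

As in \cite{Arnal}, we take $T(\la)$ on the domain
$\{v\in\cD_S:\ -v''+qv+2\la av\in L^2\}$. The next statement contains
\cite[Thm.~4.3]{Arnal}, because its additional hypothesis follows from those
listed in Remark~\ref{rmk:compare}.

\begin{proposition}\label{prop:T}
Let Assumption~\ref{asm} hold and suppose that $|a'|+q\le C_0(1+a)$ for some
$C_0>0$. Then, uniformly for $|c|\le k$,
\[
\|T(\la)^{-1}\|=\frac{\|(A-c)^{-1}\|}{2|b|}\big(1+\BigO(|b|^{-1})\big),
\qquad|b|\to+\infty .
\]
\end{proposition}

\begin{proof}
For $f=0$, the system \eqref{eq:system} reads $u=\la^{-1}v$, $T(\la)v=-\la g$. By
Theorem~\ref{thm:main}, $T(\la)$ is therefore boundedly invertible. Take $f=0$ and
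$\|g\|=1$, so that $v=-\la T(\la)^{-1}g$ and $\|u'\|+\|v\|\ls1$. Write
$\omega:=1+a$.

We first show that $\|\omega v\|\ls1$. For $n\ge1$ let $\eta:=\min\{\omega,n\}$.
Then $|\eta'|\le C_0\eta$ a.e., so the right-hand side of \eqref{eq:weighted} is
$\BigO(\|\eta v\|)$. Multiplying \eqref{eq:weighted} by $\la$ and taking the
imaginary part, we get $\int\eta(a-c)|v|^2\ls\|\eta v\|$. As $\eta\le a-c+k+1$, it
follows that $\|\eta v\|^2\ls\|\eta v\|$, and we let $n\to+\infty$. In particular,
the functions in \eqref{eq:decoupled} satisfy $z_\pm\in L^2$ and
$\|\omega^{-1}r_\pm\|\ls1$.

Next, let $I$ be the interval with endpoints $x$ and $y$. Since
$|\omega'|\le C_0\omega$, and $a-k-C_0\ge\omega/2$ outside a compact set, the
kernels of $E_\pm\omega$ are bounded in modulus by
\[
\min\{\omega(x),\omega(y)\}\,e^{-\int_I(a-k-C_0)}
\ls\min\{\omega(x),\omega(y)\}\,e^{-\frac12\int_I\omega}.
\]
The last expression has integral at most $4$ in each variable. By Schur's test,
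$\|E_\pm(\chi r_\pm)\|\ls\|\omega^{-1}r_\pm\|\ls1$ for all cut-offs
$0\le\chi\le1$. Letting $\chi\to1$ pointwise with $\|\chi'\|_\infty\to0$ in
\eqref{eq:cutoff}, we obtain $\|z_\pm+E_\pm g\|\ls|b|^{-1}$. Since
$z_++z_-=2v+2\la^{-1}av$ and $\|av\|\ls1$, this proves
\begin{equation}\label{eq:parametrix}
\|2\la T(\la)^{-1}-(E_++E_-)\|\ls|b|^{-1}.
\end{equation}

It remains to see that $E_+$ and $E_-$ are almost orthogonal. Their kernels show
that $E_+=(A+\la)^{-1}$ and $E_-^*=(A+\overline\la)^{-1}$, so the resolvent
identity gives
\[
E_+E_-^*=E_-^*E_+=(2ib)^{-1}(E_-^*-E_+)=\BigO(|b|^{-1}).
\]
Define $V:L^2\to L^2\oplus L^2$ by $Vh:=(E_+h,E_-h)$. Up to $\BigO(|b|^{-1})$ in
norm, $(E_++E_-)^*(E_++E_-)$ equals $V^*V$, and $VV^*$ equals
$E_+E_+^*\oplus E_-E_-^*$. As $\|V^*V\|=\|VV^*\|$, we conclude that
\[
\|E_++E_-\|^2=N(c)^2+\BigO(|b|^{-1}).
\]
We have $N(c)\ge\gamma$ by Theorem~\ref{thm:main} and
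Proposition~\ref{prop:limit}, and $|\la|=|b|(1+\BigO(b^{-2}))$. The claim now
follows from \eqref{eq:parametrix}.
\end{proof}

\end{document}
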